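\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Lozenge tilings of hexagons and their Kasteleyn cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of lozenge tilings of a hexagon is the determinant of a Kasteleyn matrix, and hence the order of a finite abelian group, the cokernel of that matrix. Problem 5 on Propp's 1999 list asks for this group. We determine it for every hexagon. More generally, we prove Kuperberg's conjecture that the $q$-weighted Kasteleyn matrix has a Smith normal form over $\Z[q,q^{-1}]$ with square-free entries. The entries can be read off from MacMahon's product formula. The proof is based on shuffling dents along a line. We also find the cokernel for cyclically symmetric tilings, determine the integral cohomology groups of all line bundles on the flag variety of $SL_3$, and disprove Kuperberg's companion conjecture on Jacobi--Trudi matrices.
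\end{abstract}

\section{Introduction}

MacMahon \cite{Mac} showed that the plane partitions in an $a\times b\times c$ box have the volume generating function
\begin{equation}\label{mac}
\prod_{i=1}^{a}\prod_{j=1}^{b}\prod_{k=1}^{c}\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}.
\end{equation}
Through the bijection of David and Tomei \cite{DT}, this is a weighted count of the lozenge tilings of a hexagon. Many similar products are now known for hexagons with holes, such as those in \cite{CEKZ}. Others give the ratio of two tiling numbers, as in the shuffling theorem \cite{LR} and the bowtie squeezing theorem \cite{CLR}. Byun \cite{Byun} derived both of these theorems from one identity for holes on three crossing lines (see \cite{Lai} for a $q$-analogue). His work is motivated by the view that formulas this simple should have direct explanations.

Here we ask what the factors of such a product mean. The number of tilings of a hexagon is the determinant of its Kasteleyn matrix, so it is the order of the cokernel of this matrix. For the regular hexagon of side $2$, which has $20$ tilings, the cokernel is $\Z/2\oplus\Z/10$. Kuperberg \cite{Kup98} asked for the cokernel in general, and the question became Problem 5 on Propp's list \cite{Propp}.

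Later, Kuperberg \cite{Kup02} made a stronger prediction on the basis of computer experiments. He conjectured that the $q$-weighted Kasteleyn matrix has a Smith normal form over $\Z[q,q^{-1}]$, and that its entries are square-free products of cyclotomic polynomials. Even the existence is surprising, because this ring is not a principal ideal domain. He made related conjectures for symmetry classes and for $q$-specialized Jacobi--Trudi matrices.

The closest earlier results known to us are the following. The dimension of the cokernel modulo a prime $p$ follows from Han's theorem on syzygy gaps \cite{Han,Mon}; see \cite{LZ,BK} for the connection with plane partitions and the weak Lefschetz property. Chen, Guo, Jin and Liu \cite{CGJL} related the Smith forms of different hexagons to each other, without determining them. Stanley \cite{Sta} found Smith forms of specialized Jacobi--Trudi matrices over polynomial rings in one variable over a field, where the variable records the number of arguments. None of these gives the group.

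In this paper we prove Kuperberg's conjecture for the hexagon and determine the group. The answer is simple: write \eqref{mac} as a product of cyclotomic polynomials, and let the $i$-th entry of the Smith form be the product of those that occur at least $i$ times. The theorem extends to hexagons whose opposite sides differ in length. We also determine the group for cyclically symmetric tilings.

Section 2 contains the main theorem, its geometric interpretation and two further results. In Section 3 we prove a lemma on shuffling dents and then derive the main theorem from it.

\section{Statement of Main Results}

Let $a,b,c$ be positive integers and let $x$ be a non-negative integer. Let $H_{a,b,c;x}$ be the hexagon on the triangular lattice with side lengths $a$, $b+x$, $c$, $a+x$, $b$, $c+x$, clockwise from the top. It has $x$ more up-pointing than down-pointing unit triangles. The regions of \cite{Byun} are obtained by making holes in $H_{n,n,n;x}$. The distances between opposite sides, counted in lattice rows, are
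\begin{equation}
A=a+b+x,\qquad B=b+c+x,\qquad C=a+c+x.
\end{equation}

Put $\Lambda=\Z[q,q^{-1}]$. The \emph{Kasteleyn matrix} $K=K_{a,b,c;x}$ has a row for each down-pointing unit triangle and a column for each up-pointing one. An entry is $0$ unless the two triangles form a lozenge, in which case it is the weight of that lozenge. The weights are powers of $q$, chosen so that adding a cube to the stack of cubes depicted by a tiling (that is, retiling a unit hexagon) multiplies the total weight by $q$. Such weights are unique up to multiplying rows and columns by powers of $q$. For $x=0$, the determinant of $K$ equals \eqref{mac} up to a unit.

The \emph{cokernel} of a matrix is the free module on its rows modulo the span of its columns. Two matrices are \emph{equivalent} if one is obtained from the other by multiplying on the left and right by invertible matrices.

Let $\Phi_m$ be the $m$-th cyclotomic polynomial. For $m\ge1$ and $i\ge1$, define
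\begin{equation}\label{delta}
\delta_m=m-\min_{A'+B'+C'\text{ odd}}\big(|A-mA'|+|B-mB'|+|C-mC'|\big),
\end{equation}
where $A',B',C'$ are integers, and
\begin{equation}\label{ed}
e_m=\max\Big(0,\frac{\delta_m-x}{2}\Big),\qquad d_i=\prod_{m:\ e_m\ge i}\Phi_m(q).
\end{equation}
Since $\delta_m\equiv x \pmod 2$, the $e_m$ are integers. Only finitely many are non-zero, and $e_1=0$. Clearly $d_{i+1}$ divides $d_i$.

For the regular hexagon $H_{n,n,n;0}$, let $K^r_n$ be the Kasteleyn matrix of the quotient by the rotation through $120^\circ$. Its rows and columns are orbits of unit triangles, and each entry is the sum of the weights of the orbits of lozenges joining them. Now retiling an orbit of three unit hexagons multiplies the weight by $q^3$, and retiling the central unit hexagon multiplies it by $q$. Up to a unit, $\det K^r_n$ is the volume generating function of cyclically symmetric tilings \cite{Kup98}. By Mills, Robbins and Rumsey \cite{MRR}, it equals
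\begin{equation}\label{mrr}
\prod_{i=1}^{n}\frac{1-q^{3i-1}}{1-q^{3i-2}}\prod_{1\le i\le j\le n}\frac{1-q^{3(n+i+j-1)}}{1-q^{3(2i+j-1)}}.
\end{equation}
Let $e^r_m$ be the multiplicity of $\Phi_m$ in this polynomial.

\begin{thm}\label{main}
\emph{(a)} The matrix $K_{a,b,c;x}$ is equivalent over $\Z[q,q^{-1}]$ to the matrix with diagonal entries $d_1,d_2,d_3,\dotsc$ and all other entries zero. In particular,
\begin{equation}\label{group}
\coker K_{a,b,c;x}\big|_{q=1}\ \cong\ \bigoplus_{p\text{ prime}}\ \bigoplus_{i\ge1}\ \Z/p^{\,\#\{j\ge1:\ e_{p^j}\ge i\}}.
\end{equation}
For $x=0$, the number $e_m$ is the multiplicity of $\Phi_m$ in \eqref{mac}.

\emph{(b)} The cokernel of $K^r_n\big|_{q=1}$ is given by the right side of \eqref{group}, with $e^r_{p^j}$ in place of $e_{p^j}$.
\end{thm}

For example, take $a=b=c=5$ and $x=0$. The prime powers $m$ with $e_m>0$ have $e_2=e_8=1$, $e_9=3$, $e_{11}=4$ and $e_{13}=2$. So the cokernel is
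\[
\Z/1716\oplus\Z/429\oplus\Z/33\oplus\Z/11,
\]
whose order is the number of tilings, $267227532$.

\medskip
\textbf{Geometric interpretation.} The points $m(A',B',C')$ with $A'+B'+C'$ odd are the centers of non-overlapping octahedra of radius $m$. When $\delta_m$ is positive, it measures how deep $(A,B,C)$ lies inside one of them. For $m=p^j$ these are the octahedra of Han's theorem, which gives the number $\max_j e_{p^j}$ of cyclic factors of the $p$-part. Formula \eqref{group} says that the whole $p$-part is described by the partition conjugate to the sorted list $e_p,e_{p^2},e_{p^3},\dotsc$.

The entries $d_i$ can also be described by tilings. Make $s$ down-pointing and $s+x$ up-pointing unit holes anywhere in the hexagon. The corresponding minor of $K$ is a signed generating function for the tilings of what remains. By Theorem \ref{main}, the greatest common divisor of all these generating functions is $d_{s+1}d_{s+2}\cdots$. The proof gives a description without signs. For $s\le b\le\min(a,c)$, take a trapezoid whose base carries a block of $a-s$ dents, then a gap of length $b+x+s$, then a block of $c-s$ dents. Shuffle $x+2s$ further dents through the gap in all possible ways. The tiling generating functions of these trapezoids generate the principal ideal $(d_{s+1}d_{s+2}\cdots)$.

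\medskip
We now give two further results. The first concerns the flag variety of $SL_3$ over $\Z$, which is the hypersurface $\mathcal F$ in $\mathbb P^2_\Z\times\mathbb P^2_\Z$ defined by $\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3=0$. The ranks of the cohomology groups of its line bundles are given by Bott's theorem, so only the torsion is in question. By Kempf vanishing and Serre duality, torsion can occur only for the bundles $\mathcal O(u,-v-2)$ with $u,v\ge0$, up to exchanging the two factors. The reduction of this problem to explicit matrices is known \cite{Liu,KMRR}; Theorem \ref{main} evaluates their cokernels.

\begin{cor}
Let $u,v\ge0$ and $x=|u-v|$. The only cohomology group of $\mathcal O(u,-v-2)$ on $\mathcal F$ that can have torsion is $H^2$. Its torsion subgroup is the direct sum of the groups \eqref{group} over all positive integers $a,b,c$ with $a+b+c+x=\min(u,v)+1$.
\end{cor}

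\begin{proof}
By the exact sequence of the hypersurface, only $H^1$ and $H^2$ can be non-zero. They are the kernel and cokernel of multiplication by $\sum\xi_i\eta_i$ between two free groups. The target has the basis $\xi^\mu\eta^{-\nu-(1,1,1)}$, where $\mu,\nu\in\Z_{\ge0}^3$, $|\mu|=u$ and $|\nu|=v-1$. The map preserves $(A,B,C)=\mu+\nu+(1,1,1)$, which has sum $u+v+2$.

For fixed $(A,B,C)$, the map is multiplication by $X+Y+Z$ from degree $u-1$ to degree $u$ in $\Z[X,Y,Z]/(X^A,Y^B,Z^C)$. Exchanging $u$ and $v$ transposes its matrix and does not change the torsion, so assume $u\ge v$. Put $a=v+1-B$, $b=v+1-C$ and $c=v+1-A$. If these are positive, the matrix is $K_{a,b,c;x}|_{q=1}$; see \eqref{op} below. If, say, $b\le0$, then $u\ge A+B-1$, and eliminating $Z$ shows that the cokernel is zero.
\end{proof}

The second result shows that the hexagon is special. Its Kasteleyn matrix has the same cokernel as a Jacobi--Trudi matrix of rectangular shape. Kuperberg \cite{Kup02} conjectured that a Smith normal form exists for every shape, and this is false.

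\begin{prop}
The Jacobi--Trudi matrix of $s_{(5,2)}(1,q,\dotsc,q^5)$ has no Smith normal form over $\Z[q,q^{-1}]$, even after adding an identity block.
\end{prop}

\begin{proof}
The entries are the complete symmetric functions $h_5,h_6,h_1,h_2$. Here $h_1=\Phi_2\Phi_3\Phi_6$ and $h_6=\Phi_7\Phi_8\Phi_9\Phi_{10}\Phi_{11}$ have no common factor. But at $q=1$ the entries are $252$, $462$, $6$ and $21$, all divisible by $3$. So they generate an ideal that is not principal. This is a Fitting ideal of the cokernel, and a matrix with a Smith normal form has only principal Fitting ideals.
\end{proof}

\section{Proof of the main theorem}

For a finite set $S\subset\Z$, let $S_m(r)$ be the number of elements of $S$ in the residue class $r\in\Z/m$. For a function $g:\Z/m\to\Z_{\ge0}$, put
\[
|g|=\sum_r g(r),\qquad P(g)=\sum_r\binom{g(r)}{2}.
\]
Thus $P(S_m)$ is the number of pairs in $S$ that are congruent modulo $m$. By an interval we mean a finite, possibly empty, set of consecutive integers. The key lemma says that dents added to two blocks can be spread optimally for a whole chain of moduli at once.

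\begin{lem}\label{shuffle}
Let $F$ be a union of two disjoint intervals, let $G\supseteq F$ be an interval, and let $|F|\le n\le|G|$. Let $m_1\mid m_2\mid\dots\mid m_l$ be positive integers. Then there is a set $S$ with $F\subseteq S\subseteq G$ and $|S|=n$ such that, for each $m\in\{m_1,\dotsc,m_l\}$, the function $S_m$ minimizes $P(g)$ among all functions $g\ge F_m$ with $|g|=n$.
\end{lem}

The idea of the proof of Theorem \ref{main} is as follows. The ideals of minors of $K$ are generated by tiling generating functions of dented trapezoids. These are products, in which the exponent of $\Phi_m$ is $P(S_m)$ minus a constant. The cyclotomic polynomials in any one maximal ideal of $\Lambda$ are indexed by a chain of moduli, so Lemma \ref{shuffle} gives the Smith form locally. (Minimizing valuations of Vandermonde products is also the idea behind Bhargava's $p$-orderings \cite{Bha}.) What remains is an obstruction of ideal class type, which we remove with cyclotomic units.

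\medskip
\textit{Proof of Lemma \ref{shuffle}.} Call a function on $\Z/m$ \emph{flat} if it equals $I_m$ for some interval $I$. Equivalently, it is a non-negative constant plus the indicator of an arc of the cycle $\Z/m$. The values of a flat function differ by at most $1$. Fix $m$, and write $f=F_m$ and $f^\theta=\max(f,\theta)$ for integers $\theta\ge0$. Call $g$ \emph{admissible} if $g=f$, or if $g$ is flat and $g\ge f$. We need three observations.

(i) \emph{Every $f^\theta$ is admissible.} This is clear unless $\min f<\theta<\max f$. The function $f$ is a constant plus the indicators of two arcs, so in this case the arcs overlap and do not cover the cycle. Their intersection is then a single arc, and $f^\theta$ is $\theta$ plus its indicator.

(ii) \emph{An admissible $g$ satisfies $g\le f^\theta$ or $g\ge f^\theta$.} This is clear for $g=f$. A flat function is either at most $\theta$ everywhere or at least $\theta$ everywhere, which gives the other case.

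(iii) For $m'\mid m$, summing over the fibers of $\Z/m\to\Z/m'$ sends admissible functions to admissible functions. Moreover, if $L\le U$, every integer function between the images of $L$ and $U$ is the image of an integer function between $L$ and $U$.

For each $m$ in the chain, choose $\theta=\theta_m$ with $|f^\theta|\le n\le|f^{\theta+1}|$. A function $g$ with $|g|=n$ is a minimizer as soon as
\begin{equation}\label{opt}
f^\theta\le g\le f^{\theta+1}.
\end{equation}
Indeed, for any $g\ge f$ of total $n$, the difference $P(g)-P(f)$ is a sum of $n-|F|$ terms from the lists $f(r),f(r)+1,\dotsc$. Under \eqref{opt}, all terms below $\theta$ are used and none above $\theta$.

We go down the chain, starting from $m_l$. At each $m$ we construct admissible functions $L\le U$ with $|L|\le n\le|U|$ and the following property: every integer function between $L$ and $U$ equals $S_m$ for some $F\subseteq S\subseteq G$ that satisfies \eqref{opt} at $m$ and at all larger moduli of the chain.

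At the first step let $\bar L=F_m$ and $\bar U=G_m$. At later steps let $\bar L$ and $\bar U$ be the images of the previous pair under (iii). Put
\[
L=\max(\bar L,f^\theta),\qquad U=\min(\bar U,f^{\theta+1}).
\]
By (ii), $L$ is one of $\bar L$ and $f^\theta$, and $U$ is one of $\bar U$ and $f^{\theta+1}$. Hence both are admissible by (i), and $|L|\le n\le|U|$. The functions $\bar L$ and $f^{\theta+1}$ are comparable and $|\bar L|\le n\le|f^{\theta+1}|$, so $\bar L\le f^{\theta+1}$. Likewise $f^\theta\le\bar U$. Therefore $L\le U$, and the required property follows from (iii).

Finally, at $m_1$, choose a function of total $n$ between $L$ and $U$. \hfill$\square$

\medskip
Rotating the hexagon permutes $a,b,c$ cyclically and changes neither the equivalence class of $K$ nor the numbers $e_m$. So from now on we assume $b\le a$ and $b\le c$.

We first recall how $K$ reduces to a small matrix (compare \cite{Kup02,LZ}). Let $h=a+b+c+2x-1$. The hexagon is a down-pointing triangle of side $h+1$ with its three corners cut off. Its down-pointing and up-pointing unit triangles correspond to the monomials of degrees $h$ and $h-1$, respectively, in $\Lambda[X,Y,Z]/(X^A,Y^B,Z^C)$. With suitable labelling and weights, $K$ is the matrix of the map
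\begin{equation}\label{op}
X^iY^jZ^l\longmapsto(q^lX+Y+Z)\,X^iY^jZ^l.
\end{equation}
Use these relations to eliminate all monomials that contain $Z$. This identifies $\coker K$ with the degree $h$ part of
\[
\Lambda[X,Y]\Big/\Big(X^A,\ Y^B,\ \prod_{l=0}^{C-1}(q^lX+Y)\Big).
\]
Define $t_r$ by $E(z)=\prod_{l=0}^{C-1}(1+q^lz)=\sum_r t_rz^r$. Listing the $b$ generators and the $b+x$ relations by decreasing powers of $X$, we get
\begin{equation}\label{toep}
\coker K\cong\coker T,\qquad T=(t_{a+j-i})_{0\le i<b,\ 0\le j<b+x}.
\end{equation}
We write $I_k(T)$ for the ideal generated by the $k\times k$ minors of $T$.

\begin{lem}\label{ideals}
For $0\le s\le b$ we have $I_{b-s}(T)=(d_{s+1}d_{s+2}\cdots)$. In particular, $e_m\le b$ for all $m$.
\end{lem}

\begin{proof}
Put $k=b-s$. We begin with a known fact \cite{GP,Con}, used in this setting in \cite{CGJL}: for $k\le n,n'$, the ideal of $k\times k$ minors of the $n\times n'$ Hankel matrix $(w_{i+j})$ depends only on $n+n'$.

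Here is a proof valid over $\Lambda$. Let $\phi:\Z[z_1,\dotsc,z_k]\to\Lambda$ be the additive map with $\phi(z^\nu)=\prod_i w_{\nu_i}$, and let $a_\mu=\det(z_i^{\mu_j})$. Then $\phi(a_\mu a_\nu)=k!\det(w_{\mu_i+\nu_j})$. The $a_\mu$ with all $\mu_j<n$ span $\Delta V_{n-k}$. Here $\Delta$ is the Vandermonde determinant, and $V_u$ is the group of symmetric polynomials of degree at most $u$ in each variable. Since $V_u$ is spanned by the products of at most $u$ elementary symmetric polynomials, $V_uV_{u'}=V_{u+u'}$. So the minors span $\frac1{k!}\phi(\Delta^2V_{n+n'-2k})$, which proves the fact.

Reversing the rows of $T$ gives a Hankel matrix. Hence $I_k(T)$ is generated by the maximal minors of
\[
(t_{y-i})_{0\le i<k,\ a-s\le y<A}.
\]
Define intervals of integers by
\[
G=[0,A+c-s),\qquad F=[0,a-s)\cup[A,A+c-s).
\]
Then $|G|=C+k$. Choosing $k$ columns amounts to choosing their complement $S$ in $G$, subject to $F\subseteq S\subseteq G$ and $|S|=C$. By the dual Jacobi--Trudi identity, the minor is a Schur function in $1,q,\dotsc,q^{C-1}$. By the bialternant formula \cite[I.3]{Macd}, it equals, up to a unit,
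\begin{equation}\label{clp}
\frac{\prod_{y<y'\in S}(q^{y'}-q^{y})}{\prod_{0\le y<y'<C}(q^{y'}-q^{y})}.
\end{equation}
This is the tiling generating function of the trapezoid with dents at $S$ (see \cite{CLP}). Up to a unit it is $\prod_m\Phi_m^{\epsilon_m(S)}$, where $\epsilon_m(S)=P(S_m)-P([0,C)_m)$.

Let $f=F_m$, and let $\epsilon_m^*$ be the minimum of $P(g)-P([0,C)_m)$ over all $g\ge f$ with $|g|=C$. We claim that
\begin{equation}\label{value}
\epsilon^*_m=\max(0,e_m-s).
\end{equation}
A minimizer is obtained from $f$ by raising a smallest value $\tau$ times, where $\tau=C-|F|=x+2s$. Functions of total $C$ whose values differ by at most $1$ all have the same $P$. So $\epsilon_m^*=0$ unless $\max f=\min f+2$. In that case, if $f$ takes its minimum $n_0$ times and its maximum $n_2$ times, then
\[
\epsilon_m^*=\max\big(0,\min(n_0-\tau,n_2)\big).
\]

The function $f$ steps up at the residues of $0$ and $A$, and steps down at those of $a-s$ and $a-s+B$. For integers $A',B',\kappa$, put $\alpha=A-mA'$, $\beta=B-mB'$ and $v=a-s-m\kappa$. Then $0,\alpha$ represent the up-steps and $v,v+\beta$ represent the down-steps. We have $\max f=\min f+2$ exactly when the two up-steps are consecutive around the cycle, that is, when $A',B',\kappa$ can be chosen so that
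\[
n_2=\min(v,v+\beta)-\max(0,\alpha),\qquad n_0=m+\min(0,\alpha)-\max(v,v+\beta)
\]
are both positive. These are then the multiplicities above. Put $C'=2\kappa+B'-A'+1$ and $\gamma=C-mC'$. Direct substitution gives
\[
n_0+n_2=m-|\alpha|-|\beta|,\qquad n_2-(n_0-\tau)=\gamma.
\]
Therefore
\[
\min(n_0-\tau,n_2)=\tfrac12\big(m-|\alpha|-|\beta|-|\gamma|-x\big)-s.
\]
As $(A',B',\kappa)$ runs over $\Z^3$, the triple $(A',B',C')$ runs over all triples with odd sum. This proves \eqref{value}.

It follows that $D=d_{s+1}d_{s+2}\cdots$ divides every generator \eqref{clp}. Now let $\mm$ be a maximal ideal of $\Lambda$. Its residue field is finite; let $p$ be the characteristic and $m_0$ the order of $q$ in this field. Then $\Phi_m\in\mm$ exactly when $m=m_0p^j$ for some $j\ge0$. Since $\epsilon_m(S)=0$ for $m>|G|$, only finitely many of these moduli matter. Lemma \ref{shuffle} gives a set $S$ with $\epsilon_m(S)=\epsilon_m^*$ for all of them. For this $S$, the quotient of \eqref{clp} by $D$ is not in $\mm$. So the quotients generate the unit ideal, and $I_k(T)=(D)$. The case $k=0$, in which $S=G$, gives $e_m\le b$.
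\end{proof}

Next we describe the left kernel of $T$ at a root of unity. We identify $\Lambda/(\Phi_m)$ with $\Z[\zeta_m]$, and we order the maximal minors of a matrix lexicographically by their sets of columns.

\begin{lem}\label{kernel}
Suppose $e=e_m>0$. There is an $e\times b$ matrix $W_m$ over $\Z[\zeta_m]$ with $W_mT(\zeta_m)=0$ and the following property. For each prime $p$ there is an integer $\lambda_{p,m}$, prime to $p$, such that for every prime ideal $\mathfrak p$ over $p$, the first maximal minor of $W_m$ outside $\mathfrak p$ exists and equals $\lambda_{p,m}$.
\end{lem}

\begin{proof}
Identify a row vector with a polynomial $\rho(z)$ of degree less than $b$. It lies in the left kernel of $T(\zeta_m)$ exactly when $\rho(z)E(z)$, at $q=\zeta_m$, has no terms $z^l$ with $a\le l<A$.

Take $A',B',C'$ attaining the minimum in \eqref{delta}. Put $\alpha=A-mA'$, $\beta=B-mB'$, $\gamma=C-mC'$ and $A'+B'+C'=2w+1$. Then $|\alpha|+|\beta|+|\gamma|=m-x-2e$. This gives $C'\ge0$. Together with $A+B-C>0$, it also gives $A'+B'-C'\ge0$, and so $w\ge C'$ by parity.

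Choose a polynomial $g(y)\in\Z[y]$ of degree at most $w-C'$, with coprime coefficients, such that $g(y)(1-y)^{C'}$ has no terms $y^l$ with $w-B'<l<A'$. This is possible because there are $w-C'$ linear conditions on $w-C'+1$ unknowns.

Now put $y=(-z)^m$, so that $\prod_{l=0}^{m-1}(1+\zeta_m^lz)=1-y$. Write $\gamma_\pm=\max(\pm\gamma,0)$ and $\alpha_+=\max(\alpha,0)$. Let $\eta(z)=\prod_{C\le l<mC'}(1+\zeta_m^lz)$, which has degree $\gamma_-$ and constant term $1$. Then $\eta E$ is $(1-y)^{C'}$ times a polynomial of degree $\gamma_+$. Hence $z^ig(y)\eta(z)$ lies in the left kernel whenever $i\ge0$ and
\[
mA'+i\ge A,\qquad m(w-B')+\gamma_++i<a,\qquad m(w-C')+\gamma_-+i<b.
\]
We have
\begin{align*}
a&=m(w-B')+\tfrac12(m+\alpha-\beta+\gamma-x),\\
b&=m(w-C')+\tfrac12(m+\alpha+\beta-\gamma-x).
\end{align*}
So the conditions say precisely that $\alpha_+\le i<\alpha_++e$. Let these $e$ polynomials be the rows of $W_m$.

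Let $g_l$ be the first coefficient of $g$ that is not divisible by $p$, and let $\nu=\alpha_++ml$. Modulo $\mathfrak p$, the matrix $W_m$ is in echelon form with pivots in the columns $\nu,\dotsc,\nu+e-1$. So these columns give the first minor outside $\mathfrak p$. Since $\deg\eta\le m-2e$, the first row has zeros in the $e-1$ columns preceding $\nu$. Thus the minor is triangular already over $\Z[\zeta_m]$, and it equals $((-1)^{ml}g_l)^e$.
\end{proof}

\textit{Proof of Theorem \ref{main}(a).} Put $\Gamma=\coker T$ and $\mathcal M=\{m:e_m>0\}$, and define
\[
\Gamma^0=\bigoplus_{i=1}^b\Lambda/(d_i),\qquad \widetilde\Gamma=\bigoplus_{m\in\mathcal M}\Z[\zeta_m]^{e_m}.
\]
Since each $d_i$ is monic and square-free, evaluation at roots of unity embeds $\Gamma^0$ in $\widetilde\Gamma$ with finite index. By Lemma \ref{kernel}, the formula $v\mapsto(W_mv(\zeta_m))_m$ defines a $\Lambda$-linear map $\varphi:\Gamma\to\widetilde\Gamma$. We will find an automorphism $\psi$ of $\widetilde\Gamma$ such that $\psi\varphi$ is an isomorphism onto $\Gamma^0$.

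\smallskip
\emph{The local form.} Let $\mm$ be a maximal ideal of $\Lambda$, of residue characteristic $p$. Over the local ring $\Lambda_\mm$, the principal ideal $I_1(T)$ is generated by one entry $d$ of $T$. Using it as a pivot, we reduce $T$ to $(d)\oplus T'$, where $d$ divides all entries of $T'$ and $I_k(T)=d\,I_{k-1}(T')$. We repeat this and apply Lemma \ref{ideals}. The result is a matrix $U\in GL_b(\Lambda_\mm)$ that carries the column space of $T$ onto $d_1\Lambda_\mm\oplus\dots\oplus d_b\Lambda_\mm$. Scaling the rows of $U$ by units, one after another, we arrange that for every $e$ the first unit maximal minor of the top $e$ rows equals $1$.

Let $m\in\mathcal M$ with $\Phi_m\in\mm$. The top $e_m$ rows of $U(\zeta_m)$ form a basis of the left kernel of $T(\zeta_m)$, and so do the rows of $W_m$. Thus the former matrix equals $\psi_{\mm,m}W_m$ for a square matrix $\psi_{\mm,m}$. Both bases have a maximal minor that is a unit at $\mm$, so $\psi_{\mm,m}$ is invertible over $\Z[\zeta_m]_\mm$. Comparing the first unit minors gives
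\begin{equation}\label{rat}
\det\psi_{\mm,m}=\lambda_{p,m}^{-1}.
\end{equation}
Together, these matrices form an automorphism $\psi_\mm$ of $\widetilde\Gamma_\mm$, and $\psi_\mm\varphi$ is the isomorphism $\Gamma_\mm\to\Gamma^0_\mm$ induced by $U$.

\smallskip
\emph{Gluing.} The point of \eqref{rat} is that the determinants are rational numbers. This allows us to use the cyclotomic units that appear in Swan's work on cyclic groups \cite{Swan60}.

Choose a positive integer $N$, divisible by every $m\in\mathcal M$, such that $N\widetilde\Gamma\subseteq\Gamma^0$. By the Chinese remainder theorem there are integers $\lambda_m$, prime to $N$, with $\lambda_m\equiv\lambda_{p,m}$ modulo the full power of $p$ in $N$, for each $p\mid N$. Working from the largest element of $\mathcal M$ downwards, choose positive integers $r_l$, prime to $N$, such that
\[
\prod_{l\in\mathcal M,\ m\mid l}r_l\equiv\lambda_m\pmod N\qquad\text{for all }m\in\mathcal M.
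\]
Put
\[
\omega(q)=\prod_{l\in\mathcal M}\big(1+q^l+\dots+q^{l(r_l-1)}\big).
\]
At $q=\zeta_m$, the factor indexed by $l$ equals $r_l$ if $m\mid l$. Otherwise it equals $(1-\xi^{r_l})/(1-\xi)$ for a root of unity $\xi\ne1$ of order prime to $r_l$, and this is a unit. Hence $\omega(\zeta_m)\equiv\varepsilon_m\lambda_m\pmod N$ for a unit $\varepsilon_m$ of $\Z[\zeta_m]$.

In particular, $\omega$ is a unit at every $\mm$ that contains $N$ and some $\Phi_m$ with $m\in\mathcal M$. At each such $\mm$, multiply the first row of $U$ by $\omega$. The map $\psi_\mm\varphi$ is still an isomorphism onto $\Gamma^0_\mm$, but now $\det\psi_{\mm,m}\equiv\varepsilon_m\pmod N$.

Fix $m$. The finite ring $\Z[\zeta_m]/(N)$ is the product of its localizations. So the matrices $\psi_{\mm,m}$ define a single matrix over this ring, whose determinant is the image of the unit $\varepsilon_m$. Over a finite commutative ring, matrices of determinant $1$ are products of elementary matrices. Therefore our matrix lifts to some $\psi_m\in GL_{e_m}(\Z[\zeta_m])$. Let $\psi=(\psi_m)_m$.

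If $N\in\mm$, the automorphism $\psi\psi_\mm^{-1}$ of $\widetilde\Gamma_\mm$ is congruent to the identity modulo $N$, so it maps $\Gamma^0_\mm$ onto itself. If $N\notin\mm$, the same is true because $\Gamma^0_\mm=\widetilde\Gamma_\mm$. Thus $\psi\varphi$ is an isomorphism onto $\Gamma^0$ at every maximal ideal. Together with \eqref{toep}, this proves $\coker K\cong\Gamma^0$.

\smallskip
\emph{From the cokernel to the matrix.} We use two standard facts. Over a commutative Noetherian ring of dimension at most one, elementary operations act transitively on unimodular rows of length at least three \cite{Bass}. Finitely generated projective $\Lambda$-modules are free \cite{Swan78}.

The matrix $K$ has $n\ge ab+bc+ca\ge b+2$ rows. They give generators $v_1,\dotsc,v_n$ of $\Gamma^0$. Let $g_1,\dotsc,g_b$ be its standard generators. The $g_1$-coordinates of the $v_i$ form a unimodular row over $\Lambda/(d_1)$. After elementary operations, this row is $(1,0,\dotsc,0)$. Since $d_1$ annihilates $\Gamma^0$, the elements $v_2,\dotsc,v_n$ then generate the sum of the remaining summands. So further elementary operations make $v_1=g_1$. At least three generators remain at each such step, so we can continue until we reach $(g_1,\dotsc,g_b,0,\dotsc,0)$.

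Hence, for some invertible matrix $U'$, the matrices $U'K$ and $D=\operatorname{diag}(d_1,\dotsc,d_n)$ have the same column space. Then $U'K=DK'$, where $K':\Lambda^{n+x}\to\Lambda^n$ is surjective. The kernel of $K'$ is projective, hence free, so a change of basis turns $K'$ into $(I\mid0)$. This is the asserted normal form.

Finally, for $m>1$, the value $\Phi_m(1)$ is $p$ if $m$ is a power of a prime $p$, and is $1$ otherwise. This gives \eqref{group}. Taking determinants for $x=0$ gives the last assertion. \hfill$\square$

\medskip
\textit{Proof of Theorem \ref{main}(b).} Put $u=q^3$ and $\Lambda_0=\Z[u,u^{-1}]$. The ring $\Lambda$ is free over $\Lambda_0$ with basis $1,q,q^2$. Written in this basis, $K_n^r$ becomes the weighted adjacency matrix of a threefold cover of the quotient graph, namely the cover defined by the exponents of the weights modulo $3$. This cover is trivial around each hexagonal face and non-trivial around the central face. So it is the graph of the hexagon itself, and retiling any of its faces multiplies the weight by $u$. By part (a), applied to $H_{n,n,n;0}$,
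\begin{equation}\label{res}
\coker K^r_n\cong\bigoplus_i\Lambda_0/(d_i(u))\qquad\text{as }\Lambda_0\text{-modules}.
\end{equation}

Fix a prime $p$. Let $R=\Z_p[[q-1]]$, $R_0=\Z_p[[u-1]]$ and $\Gamma^r=(\coker K_n^r)\otimes_\Lambda R$. The polynomials $\Phi_{p^j}(q)$ with $j\ge1$ are distinct primes of $R$, and the other $\Phi_m(q)$ with $m>1$ are units. We claim that
\begin{equation}\label{claim}
\Gamma^r\cong\bigoplus_iR/(f_i),
\end{equation}
where $f_{i+1}\mid f_i$ and each $f_i$ is a product of distinct $\Phi_{p^j}(q)$. This suffices. Indeed, $\prod_if_i$ then equals \eqref{mrr} up to a unit, so $f_i$ is the product of the $\Phi_{p^j}$ with $e^r_{p^j}\ge i$. Setting $q=1$ gives the $p$-part of the cokernel.

If $p\ne3$, then $R=R_0$, and $R$ is a direct factor of $\Lambda\otimes_{\Lambda_0}R_0$. By \eqref{res}, $\Gamma^r$ is a direct summand of $\bigoplus_iR/(d_i(u))$. The Krull--Schmidt theorem for complete local rings shows that it is isomorphic to the sum of some of these cyclic modules. Since $\Phi_{p^j}(u)$ and $\Phi_{p^j}(q)$ are associates in $R$, \eqref{claim} follows.

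If $p=3$, then $R=\Lambda\otimes_{\Lambda_0}R_0$ is free of rank $3$ over $R_0$. For $j\ge1$ we have $\Phi_{3^j}(u)=\Phi_{3^{j+1}}(q)$, and the quotient of $R$ by this element is a discrete valuation ring. We prove that \eqref{claim} holds for every $R$-module $V$ that is $R_0$-isomorphic to $\bigoplus_{i=1}^eR_0/(g_i)$, where $g_e\mid\dots\mid g_1$ are non-empty products of distinct $\Phi_{3^j}(u)$. We use induction on $e$, and we include in the statement that each $f_i$ is one of the $g_j$.

Let $\pi$ be a prime factor of $g_e$. The module $V/\pi V$ is free of rank $e$ over $R_0/(\pi)$. So it is torsion-free, and hence free of rank $e/3$, over $R/(\pi)$. By Nakayama's lemma there is a surjection $R^{e/3}\to V$. Modulo $g_e$, it is a surjection between free $R_0/(g_e)$-modules of rank $e$, and thus an isomorphism. Its kernel therefore has the form $g_eJ$ for a submodule $J\subseteq R^{e/3}$.

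Now $R^{e/3}/J\cong g_eV$ is $R_0$-isomorphic to $\bigoplus_{i<e}R_0/(g_i/g_e)$, so the induction hypothesis applies to it. Over a local ring, two surjections from the same finite free module onto a module differ by an automorphism of the free module. Hence $J$ is diagonal in some basis of $R^{e/3}$, with entries among the $g_i/g_e$. Then $g_eJ$ is diagonal with entries among the $g_i$. This proves \eqref{claim} and completes the proof. \hfill$\square$

\medskip
\textbf{Remark.} Part (b) concerns the integer matrix. We have not proved that $K^r_n$ has a Smith normal form over $\Z[q,q^{-1}]$, and we have not treated the other symmetry classes in Kuperberg's conjectures. Propp's problem also asks for an interpretation of the cokernel in terms of tilings. We have given one for its invariant factors, but we do not know a natural action of the group on the set of tilings.

It would also be interesting to know what snowflake flipping \cite{Byun} does to the cokernel. The flip changes the number of tilings by a simple product. The theorem above suggests that, at least for regions without unit holes in the interior, the individual factors of such products may record changes in the invariant factors.

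\end{document}
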